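\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[inline]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pac}{\mathscr A}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{The topology of prescribed arc complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A loop-free graph $\Gamma$ on the boundary components of a genus $g$
surface $\Sigma$ determines a complex $\pac(\Sigma,\Gamma)$ of arcs
joining adjacent components; its $1$-skeleton is Kopreski's prescribed
arc graph. We prove that $\pac(\Sigma,\Gamma)$ is $g$-connected whenever
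it is nonempty, and that it is contractible if some complete bipartite
subgraph meets every edge of $\Gamma$. In every genus, the nonempty
complexes prescribed by the induced subgraphs of $\Gamma$ are all
contractible if and only if the complement of $\Gamma$ is chordal. The
contractibility of a single complex is subtler: it can encode whether a
graph embeds in $\Sigma$, and it is NP-hard to decide.
\end{abstract}

\maketitle

\section{Introduction, definitions and main results}

The arc complex of a surface with boundary has two basic features: it is
contractible \cite{harer86,hatcher}, and its $1$-skeleton is Gromov
hyperbolic \cite{hpw}. Kopreski \cite{kopreski} determined what becomes
of the second feature when arcs may only join prescribed pairs of
boundary components. We study what becomes of the first.

\begin{definition}
Let $\Sigma$ be a compact, connected, orientable surface of genus $g$,
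and let $\Gamma$ be a graph without loops on the vertex set
$\pi_0(\partial\Sigma)$. A \textit{$\Gamma$-arc} is a simple arc joining
two boundary components that are adjacent in $\Gamma$. The
\textit{prescribed arc complex} $\pac(\Sigma,\Gamma)$ has a vertex for
each isotopy class of $\Gamma$-arcs, and a simplex for each finite set of
classes with pairwise disjoint representatives.
\end{definition}

\noindent
All graphs in this paper are simple. A subgraph of $\Gamma$ is regarded
as a graph on all of $\pi_0(\partial\Sigma)$ by adding isolated vertices,
and $\Sigma_g^b$ is the surface of genus $g$ with $b$ boundary components.

The complex $\pac(\Sigma,\Gamma)$ is connected by \cite{kopreski}. In
fact its connectivity grows linearly with the genus, at a rate that does
not depend on $\Gamma$.

\begin{thm}\label{thm:conn}
If $\Gamma$ has an edge, then $\pac(\Sigma,\Gamma)$ is $g$-connected. If
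$\Sigma=\Sigma_g^4$ and $\Gamma$ consists of two disjoint edges, then
$H_{2g+1}(\pac(\Sigma,\Gamma);\Z)\neq0$.
\end{thm}

Much more is true for many graphs.

\begin{definition}
A \textit{biclique} in $\Gamma$ is a pair $(P,Q)$ of disjoint nonempty
sets of vertices such that every vertex of $P$ is adjacent to every vertex
of $Q$. It is \textit{covering} if every edge of $\Gamma$ has an endpoint
in $P\cup Q$.
\end{definition}

\begin{thm}\label{thm:biclique}
If $\Gamma$ has a covering biclique, then $\pac(\Sigma,\Gamma)$ is
contractible.
\end{thm}

This applies, for instance, to every complete multipartite graph with at
least two parts. In terms of the complementary graph $\overline\Gamma$,
the hypothesis says that removing some clique, possibly empty, disconnects
$\overline\Gamma$. Recall that a graph is \textit{chordal} if it has no
induced cycle of length at least $4$. We obtain the following
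classification, which holds in every genus with no exceptional cases.

\begin{thm}\label{thm:chordal}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\overline\Gamma$ is chordal;
\item $\pac(\Sigma,\Gamma')$ is contractible for every induced subgraph
  $\Gamma'\subset\Gamma$ with an edge;
\item $\pac(\Sigma,\Gamma')$ is $\Z/2$-acyclic for every induced subgraph
  $\Gamma'\subset\Gamma$ with an edge.
\end{enumerate}
\end{thm}

One might hope for an equally simple criterion for a single pair
$(\Sigma,\Gamma)$. Our last theorem shows why this should not be expected.
For a graph $G$, let $\Gamma_G$ be the complement of the barycentric
subdivision of $G$. An embedding of $G$ in a closed surface is
\textit{strong} if each complementary region is a disk bounded by a cycle
of $G$.

\begin{thm}\label{thm:embed}
Let $G$ have at least two edges, and identify $\pi_0(\partial\Sigma)$ with
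the vertex set of $\Gamma_G$.
\begin{enumerate}[label=(\roman*)]
\item If $G$ does not embed in $\Sigma_g^0$, then $\pac(\Sigma,\Gamma_G)$
  is contractible.
\item If $G$ has a strong embedding in $\Sigma_g^0$, then
  $\pac(\Sigma,\Gamma_G)$ is not contractible.
\end{enumerate}
Consequently it is NP-hard to decide, given $g$ and $\Gamma$, whether
$\pac(\Sigma,\Gamma)$ is non-contractible.
\end{thm}

Section~\ref{sec:conn} establishes the connectivity bound in
Theorem~\ref{thm:conn}, and Section~\ref{sec:contr} proves
Theorem~\ref{thm:biclique}. Section~\ref{sec:noncontr} gives two ways of
finding homology, which complete Theorems~\ref{thm:conn}
and~\ref{thm:chordal}. Theorem~\ref{thm:embed} is proved in
Section~\ref{sec:genus}.

These results fall short of a full description. We do not know whether the
converse of Theorem~\ref{thm:biclique} holds once $g$ is large relative to
$\Gamma$, nor where between $g$ and $2g$ the best general connectivity
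bound lies. We do not treat prescribing graphs with loops, and we prove
nothing new about large-scale geometry.

\subsection{Motivation}

Arc complexes with restricted endpoints go back to Harer's proof of
homological stability \cite{harer85}, which uses arcs joining two disjoint
sets of boundary points; see Wahl's account \cite{wahl}. This is the
complete bipartite case of a prescription. That case of
Theorem~\ref{thm:biclique} is essentially known, and our proof of it is a
version of Hatcher's surgery argument \cite{hatcher}. Our other tools are
the link argument in the form given by Hatcher and Vogtmann \cite{hv},
Harer's theorem on nonseparating arcs, and Smith theory.

General prescribing graphs were introduced in \cite{kopreski} with a view
to surfaces of infinite type, and have since been used to study the grand
arc graph \cite{kopreski24,abv}. The matching arc complexes of Aramayona,
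de Pool and Fern\'andez \cite{apf} are related but different: there the
arcs of a simplex may not share an endpoint. We know of no earlier results
on the higher connectivity of $\pac(\Sigma,\Gamma)$ for general $\Gamma$.

Outside of sporadic cases, Kopreski shows that the prescribed arc graph is
hyperbolic exactly when $\Gamma$ is not bipartite. Contractibility is an
independent property. On $\Sigma_1^4$, a $4$-cycle prescribes a
contractible complex that is not hyperbolic. On $\Sigma_1^5$, a $5$-cycle
prescribes a hyperbolic complex that is not contractible, by
Proposition~\ref{prop:cycle}. We also note that condition (i) of
Theorem~\ref{thm:chordal} is Fr\"oberg's criterion for the edge ideal of
$\Gamma$ to have a linear resolution \cite{froberg}, although we make no
use of this.

\subsection{Marked points and faces}

We collapse each boundary component of $\Sigma$ to a marked point, which
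does not change $\pac(\Sigma,\Gamma)$. From now on $\Sigma$ is thus a
closed surface with marked points. Cutting it along arcs leads to a
slightly larger class of surfaces.

\begin{definition}
A \textit{marked surface} is a compact, connected, orientable surface $F$
with finitely many marked points, at least one on each boundary circle,
each labelled by a vertex of $\Gamma$. Labels may repeat. A \textit{side}
is a segment of $\partial F$ between consecutive marked points. An
\textit{arc} joins two distinct marked points, has embedded interior
disjoint from $\partial F$ and from the marked points, and is not isotopic
to a side. It is a \textit{$\Gamma$-arc} if its endpoints have adjacent
labels.
\end{definition}

Isotopies fix the marked points, and arcs are called disjoint if their
interiors are. A \textit{system} is a set of disjoint, pairwise
non-isotopic arcs. The systems of $\Gamma$-arcs form a finite-dimensional
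complex $\pac(F,\Gamma)$. If $F$ has more than one isotopy class of arcs,
then the complement of its marked points carries a complete hyperbolic
metric with geodesic boundary, and geodesic representatives realize all
intersection numbers simultaneously.

Cutting $F$ along a system $\sigma$ yields marked surfaces
$F_1,\dots,F_m$, the \textit{faces} of $\sigma$. Each marked point of $F$
occurs in at least one face, and all of its copies keep its label. The
$\Gamma$-arcs that are disjoint from $\sigma$ and not in $\sigma$ are
exactly the $\Gamma$-arcs of the faces. They span the join
\begin{equation}\label{eq:join}
\pac(F_1,\Gamma)*\dots*\pac(F_m,\Gamma),
\end{equation}
which is $\lk\sigma$ when $\sigma$ consists of $\Gamma$-arcs.

\begin{nota}
We write $|\sigma|$ for the number of arcs in $\sigma$, and $N(u)$ for the
set of neighbors of $u$ in $\Gamma$. Every space is $(-2)$-connected, and
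$(-1)$-connected means nonempty. With this convention, a join of
$(c_i-2)$-connected complexes is $(\sum c_i-2)$-connected. A join with a
contractible factor is contractible.
\end{nota}

\subsection{A link argument}

Let $Y$ be a subcomplex of a simplicial complex $X$. Suppose that certain
nonempty simplices outside $Y$ are declared \textit{bad}, in such a way
that
\begin{itemize}
\item a simplex containing no bad simplex lies in $Y$, and
\item the union of two bad simplices contained in a common simplex is bad.
\end{itemize}
For bad $\sigma$, let $G_\sigma\subset\lk\sigma$ consist of those $\tau$
for which every bad simplex in $\sigma\cup\tau$ is contained in $\sigma$.

\begin{lem}[{\cite[Proposition 2.1]{hv}}]\label{lem:link}
Let $n\geq0$. If $G_\sigma$ is $(n-|\sigma|)$-connected for every bad
$\sigma$, then the pair $(X,Y)$ is $n$-connected. \qed
\end{lem}

When $Y$ is a full subcomplex, we take the bad simplices to be those with
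no vertex in $Y$. Then $G_\sigma=Y\cap\lk\sigma$, and we have the
following.

\begin{cor}\label{cor:link}
Let $Y\subset X$ be a full subcomplex. Suppose that $Y$ is contractible,
and that $Y\cap\lk\sigma$ is contractible for every simplex $\sigma$ with
no vertex in $Y$. Then $X$ is contractible. \qed
\end{cor}

\section{Connectivity of $\pac(\Sigma,\Gamma)$}\label{sec:conn}

We begin with the surgery argument. For disjoint sets of labels $P$ and
$Q$, let $\mathscr B(F;P,Q)$ be the complex of systems of arcs in $F$
having one endpoint labelled in $P$ and the other in $Q$.

\begin{prop}\label{prop:flow}
Suppose that $F$ has marked points labelled in $P$ and in $Q$, and that no
side of $F$ joins a label in $P$ to a label in $Q$. Then
$\mathscr B=\mathscr B(F;P,Q)$ is contractible.
\end{prop}

\begin{proof}
By hypothesis, no embedded path from a $P$-point to a $Q$-point is
isotopic to a side. Thus every such path whose interior avoids $\partial F$
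and the marked points defines a vertex of $\mathscr B$. Fix one, $\alpha$,
and let $p$ be its $P$-end. We show that the inclusion of any finite
subcomplex $K\subset\mathscr B$ is null-homotopic, by induction on the sum
of the intersection numbers $i(x,\alpha)$ over the vertices $x$ of $K$. If
this sum is zero, then $K$ lies in the star of $\alpha$.

Otherwise, represent $\alpha$ and the vertices of $K$ by geodesics. Let $z$
be the first point along $\alpha$, starting from $p$, at which a vertex $x$
of $K$ crosses $\alpha$. Let $x'$ follow $x$ from its $Q$-end to $z$, and
then follow $\alpha$ from $z$ to $p$. No vertex of $K$ crosses $\alpha$
strictly between $p$ and $z$. Hence $x'$ is embedded, and after a small
push it is disjoint from $x$ and from every vertex of $K$ disjoint from
$x$. Moreover $i(x',\alpha)<i(x,\alpha)$.

Thus $\sigma\cup\{x'\}$ is a simplex of $\mathscr B$ for every simplex
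$\sigma$ of $K$ containing $x$. Replacing $x$ by $x'$ defines a simplicial
map $K\to\mathscr B$ homotopic to the inclusion, and the inductive
hypothesis applies to its image.
\end{proof}

\subsection{Nonseparating systems}

Let $\mathscr N(F)\subset\pac(F,\Gamma)$ be the subcomplex of systems with
a single face. Theorem~\ref{thm:conn} will follow by showing that
$\mathscr N(\Sigma)$ carries the low-dimensional homotopy of
$\pac(\Sigma,\Gamma)$, and yet contracts in it.

\begin{lem}\label{lem:null}
If $\Gamma$ has an edge, then $\mathscr N(\Sigma)$ lies in a contractible
subcomplex of $\pac(\Sigma,\Gamma)$.
\end{lem}

\begin{proof}
Fix an edge $uv$. For a simplex $\sigma$, let $\sigma^\circ$ be obtained by
discarding the arcs that join $u$ to $v$. Let $Z$ consist of those $\sigma$
for which some face of $\sigma^\circ$ contains both labels $u$ and $v$.
This is a subcomplex containing $\mathscr N(\Sigma)$. It also contains
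$Y=\mathscr B(\Sigma;\{u\},\{v\})$ as a full subcomplex, and $Y$ is
contractible by Proposition~\ref{prop:flow}.

Let $\sigma$ be a simplex of $Z$ with no vertex in $Y$. The intersection of
$Y$ with the link of $\sigma$ in $Z$ is the join of the complexes
$\mathscr B(F_i;\{u\},\{v\})$ over the faces $F_i$ of $\sigma$. Some face
contains both labels, and none has a side joining them. By
Proposition~\ref{prop:flow} the join is contractible, so $Z$ is
contractible by Corollary~\ref{cor:link}.
\end{proof}

We use the following theorem of Harer \cite{harer85}, in the form given in
\cite[Theorem 4.8]{wahl}.

\begin{thm}[Harer]\label{thm:harer}
Let $S$ be a compact, connected, orientable surface of genus $h$. Let
$\Delta_0,\Delta_1\subset\partial S$ be disjoint nonempty finite sets which
together meet $r$ boundary circles. The complex of systems of arcs from
$\Delta_0$ to $\Delta_1$ with connected complement is
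$(2h+r-3)$-connected. In particular it is $(2h-2)$-connected. \qed
\end{thm}

\begin{lem}\label{lem:nonsep}
Let $F$ be a marked surface of genus $h$. Suppose that two adjacent labels
$u$ and $v$ both occur in $F$, and occur only on $\partial F$. Then
$\mathscr N(F)$ is $(h-2)$-connected.
\end{lem}

\begin{proof}
Let $Y\subset\mathscr N(F)$ be the full subcomplex spanned by the arcs
joining the label $u$ to the label $v$. Treating interior marked points as
unmarked boundary circles, Theorem~\ref{thm:harer} shows that $Y$ is
$(2h-2)$-connected. This proves the lemma for $h\leq1$.

Let $h\geq2$, and let $\sigma$ be a simplex of $\mathscr N(F)$ with no
vertex in $Y$. Cutting along a nonseparating arc lowers genus by at most
one, so the single face of $\sigma$ has genus $h'\geq h-|\sigma|$. The
complex $G_\sigma$ is the analogue of $Y$ for this face, and is therefore
$(2h'-2)$-connected. Since $2h'-2\geq h-2-|\sigma|$, Lemma~\ref{lem:link}
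shows that $(\mathscr N(F),Y)$ is $(h-2)$-connected.
\end{proof}

\subsection{A lower bound for connectivity}

\begin{prop}\label{prop:pair}
If $\Gamma$ has an edge, then the pair
$(\pac(\Sigma,\Gamma),\mathscr N(\Sigma))$ is $g$-connected.
\end{prop}

\begin{proof}
Call a nonempty system \textit{bad} if each of its arcs has different faces
on its two sides. A union of two bad subsystems is bad. If a system has
more than one face, then discarding the arcs with the same face on both
sides leaves a bad system. Thus Lemma~\ref{lem:link} applies.

Let $\sigma$ be bad, with faces $F_1,\dots,F_m$ of genera $g_1,\dots,g_m$.
A system $\tau\in\lk\sigma$ lies in $G_\sigma$ exactly when it separates
none of these faces, so
\[
G_\sigma=\mathscr N(F_1)*\dots*\mathscr N(F_m).
\]
Each $F_i$ has a side, which is a copy of an arc of $\sigma$. The labels of
its ends are adjacent. They do not occur in the interior of $F_i$, because
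each label belongs to just one marked point of $\Sigma$. By
Lemma~\ref{lem:nonsep}, $G_\sigma$ is $(\sum g_i-2)$-connected.

It remains to show that $\sum g_i-2\geq g-|\sigma|$. Let $V$ be the number
of marked points that are endpoints of arcs of $\sigma$, and let $b$ be the
total number of boundary circles of the faces. Computing the Euler
characteristic of the closed surface gives
\[
2-2g=V-|\sigma|+2m-2\sum g_i-b.
\]
There are $2|\sigma|$ sides in all. Since $\Gamma$ has no loops, each
boundary circle contains at least two of them, so $b\leq|\sigma|$. Also
$V\geq2$ and $m\geq2$. Therefore
\[
2g=2-V-2m+|\sigma|+b+2\sum g_i\leq-4+2|\sigma|+2\sum g_i,
\]
as required.
\end{proof}

For $j\leq g$, the map $\pi_j\mathscr N(\Sigma)\to\pi_j\pac(\Sigma,\Gamma)$
is onto by Proposition~\ref{prop:pair} and trivial by
Lemma~\ref{lem:null}. This proves the first assertion of
Theorem~\ref{thm:conn}. The second is Proposition~\ref{prop:twoedges}.

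Since the bound is uniform in $\Gamma$, it passes to infinite genus.

\begin{cor}
Let $\Omega$ be a connected orientable surface of infinite genus with
compact boundary components, and let $\Gamma$ be any graph on
$\pi_0(\partial\Omega)$ with an edge. Then the complex of compact
$\Gamma$-arcs in $\Omega$ is contractible.
\end{cor}

\begin{proof}
Put the vertices of a finite subcomplex $K$ in pairwise minimal position.
They lie, together with the boundary circles on which they end, in compact
connected subsurfaces of arbitrarily large genus. Hence the inclusion of
$K$ factors through arbitrarily highly connected complexes, and is
null-homotopic.
\end{proof}

\section{$(\Sigma,\Gamma)$ for which $\pac(\Sigma,\Gamma)$ is contractible}
\label{sec:contr}

Theorem~\ref{thm:biclique} is the case $F=\Sigma$ of the next proposition.
We will need the general case in Section~\ref{sec:genus}.

\begin{prop}\label{prop:biclique}
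Let $(P,Q)$ be a covering biclique in $\Gamma$. Suppose that the marked
surface $F$ has points labelled in $P$ and in $Q$, and that no side of $F$
joins a label in $P$ to a label in $Q$. Then $\pac(F,\Gamma)$ is
contractible.
\end{prop}

\begin{proof}
The full subcomplex $Y=\mathscr B(F;P,Q)$ is contractible by
Proposition~\ref{prop:flow}. Let $\sigma$ be a nonempty simplex with no
vertex in $Y$. Then $Y\cap\lk\sigma$ is the join of the complexes
$\mathscr B(F_i;P,Q)$ over the faces $F_i$ of $\sigma$, and no side of any
face joins $P$ to $Q$. By Proposition~\ref{prop:flow} and
Corollary~\ref{cor:link}, it suffices to find a face with labels in both
$P$ and $Q$.

Suppose there is none. Each face has a side coming from $\sigma$, and since
the biclique is covering, this side has an end labelled in $P\cup Q$. We
may therefore color each face $P$ or $Q$ according to the labels it
contains. The faces on the two sides of an arc of $\sigma$ both contain
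copies of its endpoints, so they have the same color. As $F$ is connected,
all faces have the same color. This is a contradiction, because every
marked point of $F$ occurs in some face.
\end{proof}

\begin{cor}\label{cor:chordal}
If $\Gamma$ has an edge and $\overline\Gamma$ is chordal, then
$\pac(\Sigma,\Gamma)$ is contractible.
\end{cor}

\begin{proof}
Let $\Gamma_0$ be the subgraph induced on the non-isolated vertices; its
complement is again chordal. By a theorem of Dirac \cite{dirac}, every
nonempty finite chordal graph has a vertex whose neighbors form a clique.
Let $u$ be such a vertex of $\overline{\Gamma_0}$. Then no edge of $\Gamma$
has both ends outside $\{u\}\cup N(u)$, and $N(u)$ is nonempty. Hence
$(\{u\},N(u))$ is a covering biclique.
\end{proof}

Chordality of the complement is preserved by passing to induced subgraphs
and by adding isolated vertices. This proves (i)$\Rightarrow$(ii) in
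Theorem~\ref{thm:chordal}, and (ii)$\Rightarrow$(iii) is immediate.

\section{$(\Sigma,\Gamma)$ for which $\pac(\Sigma,\Gamma)$ is not
contractible}\label{sec:noncontr}

Both of our constructions start from a classical fact. The systems of
diagonals of a convex $\ell$-gon, $\ell\geq4$, form a sphere $K_\ell$ of
dimension $\ell-4$, whose top-dimensional simplices are the triangulations
\cite{lee}.

\subsection{Spheres from polygons}

\begin{lem}\label{lem:sphere}
Let $\tau$ be a system of arcs that cuts $\Sigma$ into polygons, each with
at least four corners and no interior marked point. Suppose that any two
non-consecutive corners of a polygon have adjacent labels. Let $\sigma$ be
a system of diagonals that triangulates every polygon. If no face of
$\sigma$ in $\Sigma$ contains a $\Gamma$-arc, then
$H_{|\sigma|-1}(\pac(\Sigma,\Gamma);\Z)\neq0$.
\end{lem}

\begin{proof}
By \eqref{eq:join} applied to $\tau$, the diagonals span a join of
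complexes $K_\ell$ in $\pac(\Sigma,\Gamma)$. This join is a sphere $S$ of
dimension $|\sigma|-1$ containing $\sigma$. By \eqref{eq:join} applied to
$\sigma$, the simplex $\sigma$ is maximal in $\pac(\Sigma,\Gamma)$. The
cochain dual to $\sigma$ is therefore a cocycle, and it takes the value
$\pm1$ on $S$.
\end{proof}

\begin{prop}\label{prop:twoedges}
Let $\Sigma$ have genus $g$ and four marked points, and let $\Gamma$ have
the two edges $u_1v_1$ and $u_2v_2$. Then
$H_{2g+1}(\pac(\Sigma,\Gamma);\Z)\neq0$.
\end{prop}

\begin{proof}
Form a sphere by doubling a square whose corners are $u_1,u_2,v_1,v_2$ in
cyclic order. Let $m=g+1$, and take the $\Z/m$-cover branched over the
corners, with monodromy $+1$ around $u_1$ and $u_2$ and $-1$ around $v_1$
and $v_2$. Each corner has a single preimage, and the cover is tiled by
$2m$ squares. Its Euler characteristic is $4-4m+2m=2-2g$, so we may
identify it with $\Sigma$. Let $\tau$ be the set of edges of the tiling.
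Both diagonals of each square are $\Gamma$-arcs.

On the sphere, take the diagonal $u_1v_1$ of the front square and the
diagonal $u_2v_2$ of the back square. Their preimage $\sigma$ has $2m$
arcs, one in each square. Cutting the sphere along the two diagonals gives
an annulus, whose core encloses $u_1$ and $v_1$ and so has trivial
monodromy. Hence each face of $\sigma$ is an annulus with corners $u_1,v_1$
on one boundary circle, corners $u_2,v_2$ on the other, and no further
marked points. An embedded path from $u_i$ to $v_i$ in such a face has both
ends on the same circle, and is thus isotopic to a side.
Lemma~\ref{lem:sphere} applies, with $|\sigma|-1=2g+1$.
\end{proof}

\subsection{Reflections}

For Theorem~\ref{thm:chordal} we must treat cycles of every length in every
genus. Rather than exhibit homology classes, we detect them in the fixed
set of a symmetry. Smith's theorem states that if $\Z/2$ acts simplicially
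on a finite-dimensional $\Z/2$-acyclic complex, then the fixed set is
$\Z/2$-acyclic \cite[Theorem VII.10.5]{brown}.

\begin{prop}\label{prop:cycle}
Let $k\geq4$, and let $v_1,\dots,v_k$ be distinct marked points of
$\Sigma$. Suppose that the edges of $\Gamma$ are exactly the pairs $v_iv_j$
with $i-j\not\equiv0,\pm1\pmod k$. Then $\pac(\Sigma,\Gamma)$ is not
$\Z/2$-acyclic.
\end{prop}

\begin{proof}
Let $D$ be a convex polygon with corners $v_1,\dots,v_k$ in cyclic order.
Place the remaining marked points, if any, on the edge $v_1v_2$. Remove
from the interior of $D$ a total of $g$ small open disks that miss all the
straight diagonals, and call the result $R$. We identify $\Sigma$ with the
double of $R$. Let $r$ be the reflection exchanging the two copies of $R$.
It fixes every marked point, so it acts simplicially on
$X=\pac(\Sigma,\Gamma)$.

Give $R$, less its marked points, a complete hyperbolic metric with
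geodesic boundary, and double it. Represent all arcs by geodesics. Let
$X_R\subset X$ be the full subcomplex spanned by the arcs that lie in $R$.

We claim that the fixed set of $r$ is homeomorphic to $X_R$. First, no
vertex $x$ is fixed. Indeed, if $rx=x$ then $r$ fixes both ends of $x$ and
has order two, so it fixes $x$ pointwise. Then $x$ lies in $\partial R$ and
joins consecutive marked points of $\partial D$, which are never adjacent
in $\Gamma$. Next, suppose that $x$ belongs to an invariant simplex. Then
$x$ and $rx$ are distinct and disjoint. Any point of $x\cap\partial R$ also
lies on $rx$, so the interior of $x$ misses $\partial R$, and $x$ lies in
$R$ or in $rR$. The invariant simplices are therefore exactly the sets
$\sigma\cup r\sigma$ with $\sigma$ a simplex of $X_R$. Sending each vertex
$x$ of $X_R$ to the midpoint of the edge $\{x,rx\}$, and extending
linearly, proves the claim.

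Now send each vertex of $X_R$ to the diagonal of $D$ with the same
endpoints. Disjoint arcs in a disk have non-interleaved endpoints, so this
is a simplicial map $X_R\to K_k$. The straight diagonals lie in $R$ and
give a section. Thus the sphere $K_k$ is a retract of the fixed set, which
consequently is not $\Z/2$-acyclic. By Smith's theorem, neither is $X$.
\end{proof}

If $\overline\Gamma$ is not chordal, then the vertices of an induced cycle
of length at least $4$ in $\overline\Gamma$ induce a subgraph
$\Gamma'\subset\Gamma$ as in Proposition~\ref{prop:cycle}. This proves
(iii)$\Rightarrow$(i) and completes the proof of Theorem~\ref{thm:chordal}.

\section{Cases that depend on the genus}\label{sec:genus}

Let $G$ be a graph with vertex set $U$ and edge set $W$, where $|W|\geq2$.
The graph $\Gamma_G$ has vertex set $U\sqcup W$. Any two of its vertices
are adjacent, except that an edge $w=ab$ of $G$ is not adjacent to $a$ or
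to $b$. We prove the three assertions of Theorem~\ref{thm:embed} in turn.

\begin{lem}\label{lem:noembed}
If $G$ does not embed in $\Sigma_g^0$, then $\pac(\Sigma,\Gamma_G)$ is
contractible.
\end{lem}

\begin{proof}
Let $\Gamma'\subset\Gamma_G$ consist of the edges with an endpoint in $W$,
and let $Y=\pac(\Sigma,\Gamma')$, a full subcomplex. For each $w\in W$, the
set $N(w)$ contains $W\setminus\{w\}$. Hence $(\{w\},N(w))$ is a covering
biclique in $\Gamma'$. In particular $Y$ is contractible.

Let $\sigma$ be a nonempty simplex with no vertex in $Y$, so that all its
arcs have both ends in $U$. Each $w\in W$ is an interior marked point of a
face $F_w$ of $\sigma$. Suppose that for some $w$, the face $F_w$ contains
a label in $N(w)$. No side of $F_w$ ends at $w$, so $\pac(F_w,\Gamma')$ is
contractible by Proposition~\ref{prop:biclique}. It is a join factor of
$Y\cap\lk\sigma$, which is therefore contractible too.

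Suppose instead that there is no such $w$. Then for each edge $w=ab$ of
$G$, the only labels on $\partial F_w$ are $a$ and $b$. Since $F_w$ has a
side, $\sigma$ contains an arc from $a$ to $b$. Choosing one such arc for
each edge embeds $G$ in $\Sigma_g^0$, contrary to hypothesis. We conclude
by Corollary~\ref{cor:link}.
\end{proof}

\begin{lem}\label{lem:strong}
If $G$ has a strong embedding in $\Sigma_g^0$, then $\pac(\Sigma,\Gamma_G)$
is not contractible.
\end{lem}

\begin{proof}
Place the marked points at the vertices of the embedded graph and at the
midpoints of its edges, and let $\tau$ be the set of half-edges. A region
bounded by a cycle of length $\ell$ becomes a $2\ell$-gon whose corners
have distinct labels. The only non-neighbors of a midpoint $w=ab$ are $a$
and $b$, and these are the corners next to it. Hence any two
non-consecutive corners have adjacent labels.

In each polygon, take the $\ell$ diagonals that cut off the midpoints,
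together with any triangulation of the remaining $\ell$-gon. Let $\sigma$
be the union of all these diagonals. A face of $\sigma$ in $\Sigma$ is
either a triangle with no interior marked point, or a bigon with corners
$a,b$ and the single interior marked point $w=ab$. A triangle contains no
arcs. In such a bigon, an embedded path from $a$ to $b$ that avoids $w$ is
isotopic to a side, and $w$ is adjacent to neither corner. Thus no face
contains a $\Gamma_G$-arc, and Lemma~\ref{lem:sphere} applies.
\end{proof}

\begin{cor}
It is NP-hard to decide, given $g$ and $\Gamma$, whether
$\pac(\Sigma,\Gamma)$ is non-contractible.
\end{cor}

\begin{proof}
By a theorem of Thomassen \cite{thomassen}, it is NP-complete to decide
whether a given graph triangulates a closed orientable surface. Let $G$ be
a connected graph with $v\geq4$ vertices and $e$ edges. We may assume that
$g=(e-3v+6)/6$ is a nonnegative integer, since otherwise the answer is no.
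If $G$ triangulates a closed orientable surface, that surface has genus
$g$.

Consider any embedding of $G$ in $\Sigma_g^0$, with $f$ complementary
regions. Each region has Euler characteristic at most $1$ and at least
three sides, so
\[
2-2g\leq v-e+f\leq v-e/3=2-2g.
\]
Equality forces every region to be a triangle, and the embedding is then
strong. By Lemmas~\ref{lem:noembed} and~\ref{lem:strong},
$\pac(\Sigma,\Gamma_G)$ is non-contractible exactly when $G$ triangulates
$\Sigma_g^0$. The pair $(g,\Gamma_G)$ is computable from $G$ in polynomial
time.
\end{proof}

This completes the proof of Theorem~\ref{thm:embed}.

\begin{rmk}
The complete graph $G$ on seven vertices is nonplanar and triangulates the
torus. Hence $\pac(\Sigma,\Gamma_G)$ is contractible in genus $0$ and is
not contractible in genus $1$. In particular $\Gamma_G$ has no covering
biclique, so the converse of Theorem~\ref{thm:biclique} fails in fixed
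genus.
\end{rmk}

\end{document}
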